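\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\Cap}{}
\newcommand{\cp}{\mathrm{cap}}
\renewcommand{\epsilon}{\varepsilon}

\title{Lindahl Equilibrium with Funding Caps:\\ An Elementary Proof by Moving Money}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Lindahl equilibrium divides a budget among public goods and assigns personalized prices at which every agent demands the chosen division. Kroer and Peters showed that, for linear utilities and goods with funding caps, every optimal solution of a certain convex program is such an equilibrium. They also showed that an $\epsilon$-equilibrium can be computed in time polynomial in the input size and $\log(1/\epsilon)$. Their proofs use subdifferential calculus and exact and approximate KKT conditions.

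We prove both results without duality. In each proof we move a little money to one project and bound the change in the objective using $\log z\le z-1$. Each proof takes under a page, and the only result we import is the ellipsoid method. Our approximation guarantee is also stronger: budget feasibility and profit maximization hold exactly, and only utility maximization is relaxed.
\end{abstract}

\section{Introduction}

Suppose that $n$ agents, each entitled to part of a common budget, must decide how much to spend on each of $m$ divisible public goods. Utilities are linear, and each good may have a \emph{cap} on its funding. Participatory budgeting with divisible projects and fractional committee elections both take this form. In a \emph{Lindahl equilibrium} \citep{foley1970}, the cost of each good is split into personalized prices, in such a way that all agents would buy the same outcome. No coalition can then make all its members better off using its own share of the budget.

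Without caps, an equilibrium can be found by maximizing Nash welfare. With caps this fails, and \citet{fain2016} asked whether an efficient algorithm exists. \citet{kroer2026} answered the question using a convex program whose variables are the contributions of agents to goods. Their main result has two parts: every optimal solution of the program is a Lindahl equilibrium, and an approximate equilibrium can be computed in polynomial time.

The difficulty in both parts comes from goods that receive little or no money. The natural price of a good for an agent is her share of its funding. For an unfunded good this share is undefined, and the objective need not be differentiable. For a barely funded good, the shares have almost no effect on the objective, so a nearly optimal solution can get them badly wrong. For the first part, Kroer and Peters compute a convex conjugate, derive the subdifferential of the objective, and apply a nonsmooth KKT theorem. For the second, they use an $\epsilon$-KKT theorem, $\epsilon$-subdifferential calculus, a variant of Pinsker's inequality, bounds on the multipliers, auxiliary agents, and a post-processing step.

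\subsection{Contributions}

We prove both parts with none of these tools. We use a single inequality (Lemma~\ref{lem:transfer}), which says that the objective rises when money moves from a project with low bang-per-buck to one with high bang-per-buck.

For optimal solutions (Theorem~\ref{thm:exact}), we write the prices down explicitly. Each agent has a worst current use of her money, and this determines what she would pay for any other project. If these offers for a project below its cap summed to more than $1$, its supporters could raise the objective by moving money there together. The equilibrium conditions follow from this one observation, which treats funded and unfunded projects alike.

For computation (Theorem~\ref{thm:approx}), we require every agent to contribute a tiny amount to every project she likes. We solve the program to an accuracy much finer than this floor, and use the funding shares as prices. Every equilibrium condition except utility maximization then holds by construction, and approximate utility maximization follows from a transfer by a single agent. Unlike the approximate equilibrium of Kroer and Peters, ours never exceeds the budget, and the prices of every project sum to exactly $1$. Infinite caps are allowed.

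\subsection{Related Work}

\paragraph{The convex program.}
The program, the use of funding shares as prices, and the formula for the gradient are due to \citet{kroer2026}. Their program is a public-goods relative of that of \citet{shmyrev2009}. They also keep the solution away from the boundary, by adding one small single-minded agent per project, an idea they credit to Matthias Greger. Our floor is a variant of that idea. It bounds each individual contribution rather than each project's total, and it is paid from the existing endowments. Their results on proportional response dynamics without caps are separate, and we do not revisit them.

\paragraph{Later approaches.}
\citet{tao2025} develop a duality between Lindahl equilibria and Fisher market equilibria, which identifies the uncapped program with one for Leontief Fisher markets. For approval utilities and under a regularity assumption, \citet{goel2026} obtain core outcomes from the equilibria of concave games, and show that these outcomes are optimal for the program of Kroer and Peters.

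\paragraph{Exchange arguments.}
\citet{becker2026} prove that the core of an approval-based committee election is non-empty by a swap argument for a different, ``harmonic'' entropy of payments. \citet{skowron2026} gives a related argument for participatory budgeting. Their step of adding a candidate whose supporters hold enough money is a discrete counterpart of our joint transfer. Our checks of utility maximization are the usual threshold argument for the fractional knapsack problem \citep{dantzig1957}.

\section{Setup}

There is a set $N$ of $n$ \emph{agents} and a set $M$ of $m$ \emph{projects}. Agent $i$ has an endowment $B_i>0$ and valuations $v_{ij}\ge0$, and we put $B=\sum_i B_i$. Project $j$ has a cap $\cp_j\in(0,\infty]$. Let $M_i=\{j: v_{ij}>0\}$ and $N_j=\{i:v_{ij}>0\}$. As in \citet{kroer2026}, all these sets are assumed non-empty.

A \emph{bundle} is a vector $y\in\mathbb R^M$ with $0\le y_j\le \cp_j$ for all $j$. It gives agent $i$ utility $u_i(y)=\sum_j v_{ij}y_j$. An \emph{allocation} is a bundle $x$ with $\sum_j x_j\le B$. Given prices $p_i=(p_{ij})_{j\in M}\ge0$, agent $i$ \emph{can afford} $y$ if $\langle p_i,y\rangle\le B_i$.

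\begin{definition}[Lindahl equilibrium]\label{def:lindahl}
An allocation $x$ and prices $p\ge 0$ form a \emph{Lindahl equilibrium} if they satisfy
\begin{itemize}
\item \emph{affordability}: every agent can afford $x$;
\item \emph{utility maximization}: $u_i(x)\ge u_i(y)$ for every agent $i$ and every bundle $y$ she can afford;
\item \emph{profit maximization}: $\sum_i p_{ij}\le1$ for every $j$, with equality if $x_j>0$.
\end{itemize}
The prices are \emph{zero-respecting} if $p_{ij}=0$ whenever $v_{ij}=0$ and $x_j>0$.
\end{definition}

In algorithmic statements, all finite input numbers are rational and written in binary.

\section{Convex Optimization Background}

A vector $g$ is a \emph{supergradient} of $f:P\to\mathbb R$ at $z$ if $f(y)\le f(z)+\langle g,y-z\rangle$ for all $y\in P$. If $P$ is convex and $f$ has a supergradient at every point, then $f$ is a minimum of affine functions and hence concave.

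Like Kroer and Peters, we use the ellipsoid method for the running time bound. See \citet[Theorem~13.1]{vishnoi2021} for the method, and \citet[Chapter~3]{gls1988} for its implementation in finite precision.

\begin{theorem}[Ellipsoid method]\label{thm:ellipsoid}
Let $P$ be a polytope, given by rational inequalities, that contains a ball of radius $\rho$ and lies in the ball of radius $R$ around the origin. Let $f:P\to[0,C]$ be concave. Suppose that at rational points of $P$, the value and a supergradient of $f$ can be computed to within $2^{-k}$ in time polynomial in $k$ and the encoding lengths of the point and of $f$. Then, given $\delta>0$, a rational $z\in P$ with $f(z)\ge\max_P f-\delta$ can be computed in time polynomial in the encoding lengths of $P$, $f$, $\rho$, $R$, $C$ and $\delta$.
\end{theorem}

\section{Capped Public Goods}

\subsection{The Convex Program}

A \emph{contribution matrix} is a matrix $b=(b_{ij})\ge0$ with $b_{ij}=0$ whenever $v_{ij}=0$. It spends $x_j(b)=\sum_i b_{ij}$ on project $j$. When $b_{ij}>0$, we define
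\[
r_{ij}(b)=\frac{v_{ij}\,x_j(b)}{b_{ij}}\;\ge\; v_{ij}.
\]
This is the \emph{bang-per-buck} of project $j$ for agent $i$ if her price is her share $b_{ij}/x_j(b)$. The program of Kroer and Peters is
\begin{equation}\label{eq:program}
\begin{aligned}
\max_b\quad & F(b)=\sum_{i,j\,:\,b_{ij}>0} b_{ij}\log r_{ij}(b)\\
\text{s.t.}\quad & \textstyle\sum_j b_{ij}\le B_i &&\text{for all } i\in N,\\
& x_j(b)\le\cp_j &&\text{for all } j\in M,
\end{aligned}
\end{equation}
where $b$ ranges over contribution matrices. If $b$ is feasible, then $x(b)$ is an allocation. An optimum exists because the feasible set is compact and
$F(b)=\sum b_{ij}\log v_{ij}-\sum b_{ij}\log b_{ij}+\sum x_j(b)\log x_j(b)$
is continuous, with $0\log 0=0$.

The next lemma is a form of the log sum inequality \citep[Section~2.7]{cover2005}. It bounds the gain from a transfer in terms of the ratios \emph{after} the transfer, so it applies even when the receiving project was unfunded.

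\begin{lemma}[Transfers]\label{lem:transfer}
Let $b,b'$ be contribution matrices such that $b'_{ij}>0$ whenever $b_{ij}>0$. Then
\[
F(b')-F(b)\;\ge\sum_{i,j\,:\,b'_{ij}>0}(b'_{ij}-b_{ij})\log r_{ij}(b').
\]
\end{lemma}
\begin{proof}
The right side minus the left side is the first sum below. By $\log z\le z-1$,
\[
\sum_{b_{ij}>0} b_{ij}\log\frac{r_{ij}(b)}{r_{ij}(b')}
\;\le\;\sum_{b_{ij}>0}\Bigl(x_j(b)\,\frac{b'_{ij}}{x_j(b')}-b_{ij}\Bigr)
\;\le\;\sum_j x_j(b)-\sum_{i,j}b_{ij}=0. \qedhere
\]
\end{proof}

\subsection{Optimal Solutions Are Equilibria}

A small example shows what kind of transfer we need.

\begin{example}[Agents may have to move together]\label{ex:joint}
Consider this instance without caps:
\begin{center}
\begin{tabular}{lcccc}
\toprule
& $B_i$ & Project 1 & Project 2 & Project 3\\
\midrule
Agent 1 & 1 & 3 & 0 & 2\\
Agent 2 & 1 & 0 & 3 & 2\\
\bottomrule
\end{tabular}
\end{center}
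Suppose each agent $i$ spends everything on project $i$, at bang-per-buck $3$. If one agent moves an amount $t$ to project~3, then $F$ changes by $t\log\frac23<0$. However, each agent would pay up to $\frac23$ per unit of project~3, and these offers sum to $\frac43$. If both move $t/2$, then $F$ rises by $t\log\frac43$.
\end{example}

\begin{theorem}[Optimal solutions; \citealp{kroer2026}]\label{thm:exact}
Suppose every non-zero valuation exceeds $1$. If $b$ is any optimal solution of Program~\eqref{eq:program}, then $x=x(b)$ forms a Lindahl equilibrium with some zero-respecting prices.
\end{theorem}

\begin{proof}
We give each agent $i$ a \emph{source} of money and a threshold $\theta_i$. If $\sum_j b_{ij}<B_i$, her source is her unspent money and $\theta_i=1$. Otherwise, her source is a project $k$ minimizing $r_{ik}(b)$ among those with $b_{ik}>0$, and $\theta_i=r_{ik}(b)$. In both cases $\theta_i\le r_{ij}(b)$ whenever $b_{ij}>0$, so
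\begin{equation}\label{eq:threshold}
b_{ij}\le \frac{v_{ij}}{\theta_i}\,x_j\qquad\text{for all } i,j.
\end{equation}

\emph{A joint transfer.} We claim that
\begin{equation}\label{eq:offers}
S_j:=\sum_{i}\frac{v_{ij}}{\theta_i}\le1\qquad\text{whenever } x_j<\cp_j.
\end{equation}
Fix such a $j$. The numbers $q_i=v_{ij}/(\theta_iS_j)$, for $i\in N_j$, are positive and sum to $1$. Let each $i\in N_j$ move the amount $tq_i$ from her source to $j$; if her source is $j$, this changes nothing. For small $t>0$, the resulting matrix $b^t$ is feasible and is positive wherever $b$ is. Let $\theta_i^t=r_{ik}(b^t)$ if the source of $i$ is project $k$, and $\theta_i^t=1$ if it is unspent money. Then $\theta_i^t\to\theta_i$ as $t\to0$. By optimality of $b$, Lemma~\ref{lem:transfer}, and $\log z\le z-1$,
\[
0\le\frac{F(b)-F(b^t)}{t}
\le\sum_{i\in N_j}q_i\log\frac{\theta_i^t}{r_{ij}(b^t)}
\le\frac1{S_j}\sum_{i\in N_j}\frac{b^t_{ij}}{x_j(b^t)}\cdot\frac{\theta_i^t}{\theta_i}\;-\;1.
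\]
The last sum is a weighted average of numbers tending to $1$. This proves \eqref{eq:offers}.

\emph{Prices.} Set
\[
p_{ij}=\begin{cases} v_{ij}/\theta_i&\text{if } x_j<\cp_j,\\ b_{ij}/x_j&\text{if } x_j=\cp_j.\end{cases}
\]
These prices are zero-respecting. If $x_j<\cp_j$, summing \eqref{eq:threshold} over $i$ gives $x_j\le S_jx_j\le x_j$, so \eqref{eq:threshold} is tight for every $i$. Hence $p_{ij}x_j=b_{ij}$ for all $i$ and $j$. This gives affordability, and it gives $\sum_ip_{ij}=1$ when $x_j>0$. When $x_j=0$, we have $\sum_ip_{ij}\le1$ by \eqref{eq:offers}.

\emph{Utility maximization.} If agent $i$ has unspent money, then every project $j$ below its cap has $v_{ij}=p_{ij}\le1$, and thus $v_{ij}=0$. So all projects she likes are at their caps, and no bundle is better for her. Otherwise $\langle p_i,x\rangle=B_i$. We have $v_{ij}=\theta_ip_{ij}$ for projects below their caps, and $v_{ij}\ge\theta_ip_{ij}$ for the others by \eqref{eq:threshold}. So every bundle $y$ satisfies $(v_{ij}-\theta_ip_{ij})(y_j-x_j)\le0$ for all $j$. If she can afford $y$, summing over $j$ gives
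$u_i(y)-u_i(x)\le\theta_i(\langle p_i,y\rangle-B_i)\le0$.
\end{proof}

\subsection{Approximate Equilibria in Polynomial Time}

In Example~\ref{ex:joint}, suppose both agents were made to pay the same tiny amount to project~3. Each would then see a bang-per-buck of $4$ there, and could improve $F$ on her own. We use this effect to dispense with joint transfers.

\begin{theorem}[Computing an approximate equilibrium]\label{thm:approx}
Given an instance and a rational $\epsilon\in(0,1)$, one can compute an allocation $x$ and zero-respecting prices $p$, in time polynomial in the input size and $\log(1/\epsilon)$, such that
\begin{itemize}
\item every agent can afford $x$;
\item $u_i(x)\ge(1-\epsilon)\,u_i(y)$ for every agent $i$ and every bundle $y$ she can afford;
\item $\sum_ip_{ij}=1$ for every project $j$.
\end{itemize}
\end{theorem}

\begin{proof}
The conclusion is unaffected by scaling the valuations, so assume every non-zero valuation is at least $2$. Put
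\[
\eta=\frac\epsilon4,\qquad
\tau=\eta\cdot\min\Bigl\{\frac{\min_iB_i}{3m},\ \frac{\min_j\cp_j}{3n}\Bigr\},\qquad
t=\eta\tau,\qquad \delta=\eta t.
\]

\emph{The algorithm.} Let $E=\{(i,j):v_{ij}>0\}$. Let $P\subseteq\mathbb R^E$ consist of the feasible solutions of Program~\eqref{eq:program} with $b_{ij}\ge\tau$ for all $(i,j)\in E$. Compute $b\in P$ with $F(b)\ge\max_PF-\delta$, and output
\[
x=x(b),\qquad p_{ij}=b_{ij}/x_j.
\]
Theorem~\ref{thm:ellipsoid} finds $b$ in polynomial time. Indeed, $P$ contains the cube $[\tau,3\tau]^E$ and lies in the ball of radius $B$. On $P$ we have $1\le r_{ij}\le v_{\max}B/\tau$, where $v_{\max}$ is the largest valuation, so $0\le F\le v_{\max}B^2/\tau$. By Lemma~\ref{lem:transfer}, $(\log r_{ij})_{(i,j)\in E}$ is a supergradient at every point of $P$. Both it and $F$ are evaluated by approximating logarithms of rationals.

Every claim except the utility bound is immediate from the definition of $x$ and $p$. So fix an agent $i$ and a bundle $y$ she can afford, and write $r_k=r_{ik}(b)=v_{ik}/p_{ik}$ for $k\in M_i$. Call project $k$ \emph{full} if $x_k>(1-\eta)\cp_k$. A full project has $x_k\ge(1-\epsilon)y_k$, so we are done if all of $M_i$ is full. Otherwise, let $j$ maximize $r_j$ among the projects in $M_i$ that are not full, and put $\theta=r_j\ge2$.

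\emph{A single transfer.} Let agent $i$ move the amount $t$ to project $j$, giving a matrix $b'$. The cap is respected, since $t\le\eta\,\cp_j$ and $j$ is not full. Since $t\le\eta b_{ij}$ and $x_j$ only grows, $r_{ij}(b')\ge\theta/(1+\eta)\ge(1-\eta)\theta$. We consider two places the money could come from.
\begin{itemize}
\item Suppose she has at least $\tau$ unspent, and takes $t$ from there. Then $b'\in P$, and Lemma~\ref{lem:transfer} gives $\eta t=\delta\ge t\log((1-\eta)\theta)$. As $e^{-\eta}\ge1-\eta$, we get $\theta\le(1-\eta)^{-2}<2$, a contradiction. So she has less than $\tau$ unspent.
\item Suppose $b_{ik}\ge2\tau$ for some $k\ne j$, and she takes $t$ from $k$. Then $b'\in P$. Since $t\le\eta b_{ik}$ and $x_k$ only shrinks, $r_{ik}(b')\le r_k/(1-\eta)$. Lemma~\ref{lem:transfer} gives $\eta t\ge t\log((1-\eta)^2\theta/r_k)$. So $r_k\ge(1-\eta)^3\theta\ge(1-3\eta)\theta$.
\end{itemize}
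Thus she spends at least $B_i-(2m+1)\tau\ge(1-\eta)B_i$ on projects $k$ with $r_k\ge(1-3\eta)\theta$. It follows that
\begin{equation}\label{eq:wellspent}
\sum_{k\in M_i}\min\{r_k,\theta\}\,b_{ik}\;\ge\;(1-\eta)(1-3\eta)\,\theta B_i\;\ge\;(1-\epsilon)\,\theta B_i.
\end{equation}

\emph{Utility maximization.} For $k\in M_i$, write $v_{ik}=\min\{r_k,\theta\}\,p_{ik}+s_k$. Then $s_k\ge0$, and by the choice of $\theta$, we have $s_k>0$ only if $k$ is full. Using \eqref{eq:wellspent}, and then $\langle p_i,y\rangle\le B_i$,
\[
u_i(x)=\sum_{k\in M_i}\min\{r_k,\theta\}\,b_{ik}+\sum_{k\in M_i}s_kx_k
\;\ge\;(1-\epsilon)\Bigl(\theta B_i+\sum_{k\in M_i}s_ky_k\Bigr)
\;\ge\;(1-\epsilon)\,u_i(y).\qedhere
\]
\end{proof}

Kroer and Peters state their algorithmic result for an additive notion. They call a bundle $x$ with prices $p\ge0$ an \emph{$\epsilon$-Lindahl equilibrium} if
\begin{itemize}
\item $\sum_jx_j\le B+\epsilon$, and every agent can afford $x$;
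\item $u_i(x)\ge u_i(y)-\epsilon$ for every agent $i$ and every bundle $y$ she can afford;
\item $\sum_ip_{ij}\le1$ for all $j$, and $\sum_ip_{ij}\ge1-\epsilon/x_j$ whenever $x_j>0$.
\end{itemize}

\begin{corollary}[$\epsilon$-Lindahl equilibrium; \citealp{kroer2026}]
For every rational $\epsilon>0$, an $\epsilon$-Lindahl equilibrium can be computed in time polynomial in the input size and $\log(1/\epsilon)$.
\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:approx} with $\epsilon'=\epsilon/(\epsilon+v_{\max}B)$, where $v_{\max}$ is the largest valuation in the input. The first and third conditions hold with no error. For the second, $u_i(x)\le v_{\max}B$ gives $u_i(y)-u_i(x)\le\frac{\epsilon'}{1-\epsilon'}\,u_i(x)\le\epsilon$.
\end{proof}

The argument of \citet{foley1970} now yields an approximate core outcome that stays within the budget.

\begin{corollary}[Approximate core]
Let $x$ be the allocation from Theorem~\ref{thm:approx}. There is no non-empty $T\subseteq N$ and bundle $z$ with $\sum_jz_j\le\sum_{i\in T}B_i$ and $(1-\epsilon)u_i(z)>u_i(x)$ for all $i\in T$.
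\end{corollary}
\begin{proof}
No member of $T$ could afford $z$, so $\sum_{i\in T}B_i<\sum_{i\in T}\langle p_i,z\rangle\le\sum_jz_j$.
\end{proof}

\section{Conclusion}

The program of Kroer and Peters yields equilibria because moving money changes its objective at the rate of the logarithm of bang-per-buck. A joint transfer turns this fact into prices for an exact optimum. Once all contributions have a floor, transfers by single agents suffice, and the argument tolerates error.

Our proof of Theorem~\ref{thm:approx} uses only that no single transfer of size $t$ within $P$ gains more than $\delta$. It would be interesting to know whether such a point can be reached by a combinatorial scaling algorithm, in time polynomial in the input size and $\log(1/\epsilon)$. That would remove the need for the ellipsoid method as well.

\end{document}
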